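\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Minimal graphs over mean convex domains]
{An elliptic proof of the existence of minimal graphs over mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Jost and Xin used mean curvature flow to solve the Dirichlet problem for the minimal surface system on a bounded mean convex $C^2$ domain, when one component of the data is arbitrary and the others are small. We give a short proof of their theorem from linear elliptic theory and Schauder's fixed point theorem. One differential inequality supplies both the interior gradient bounds and the compactness. The smallness constant is explicit, and depends neither on an upper bound for the curvature of the boundary nor on the codimension.
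\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirichlet problem for minimal graphs asks for a minimal submanifold of $\R^{n+m}$ that is a graph over a given domain $\Om\subset\R^n$ and has a given boundary. In codimension 1 it concerns the single equation
\[
\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=0,
\]
and Jenkins-Serrin \cite{JS} proved that on a bounded $C^2$ domain it is solvable for all data exactly when $\p\Om$ is mean convex.

For $m\ge2$, the examples of Lawson-Osserman \cite{LO} show that there may be no solution even on a ball. Wang \cite{W2} solved the problem on convex domains for small data, and Li-Zhou \cite{LZ} treated general smooth domains under a small oscillation condition. Ding-Jost-Xin \cite{DJX} allowed one component of the data to be arbitrary on a mean convex domain. All three papers use mean curvature flow. Our purpose is to give a simpler proof of the main result of \cite{DJX}, which is Theorem 1.1 there.

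Write $d$ for the distance to $\p\Om$, and let $\lambda_\Om\ge0$ be the least number such that $D^2d\le\lambda_\Om I$ on $\p\Om$.

\begin{theorem}\label{main}
Let $n,m\ge2$, let $\Om\subset\R^n$ be a bounded mean convex $C^2$ domain of diameter $l$, and let $\varphi\in C^2(\bOm)$. There is $\epsilon_\varphi>0$, depending only on $n$, $\lambda_\Om l$, $\sup_\Om|D\varphi|$ and $l\sup_\Om|D^2\varphi|$, with the following property. If $\psi\in C^2(\bOm,\R^{m-1})$ satisfies
\begin{equation}\label{small}
\sum_{\alpha=1}^{m-1}\Big(l\sup_\Om|D^2\psi^\alpha|+\sup_\Om|D\psi^\alpha|\Big)\le\epsilon_\varphi,
\end{equation}
then the minimal surface system
\begin{equation}\label{MSS}
g^{ij}u^\alpha_{ij}=0\quad\text{in }\Om\quad(\alpha=1,\dots,m),\qquad
g_{ij}=\delta_{ij}+\sum_\alpha u^\alpha_iu^\alpha_j,
\end{equation}
has a solution with $u=(\psi,\varphi)$ on $\p\Om$ that belongs to $C^\infty(\Om,\R^m)\cap C^{1,\gamma}(\bOm,\R^m)$ for every $\gamma\in(0,1)$.
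\end{theorem}

In \cite{DJX} the constant is also allowed to depend on $m$. We shall show that one can take
\begin{equation}\label{const}
\begin{gathered}
\epsilon_\varphi=e^{-8n\Lambda L^2},\qquad\text{where}\qquad L=6Ke^{60n^2K^2\Lambda},\\
K=\max\Big\{1,\ \sup_\Om|D\varphi|,\ l\sup_\Om|D^2\varphi|\Big\},\qquad \Lambda=1+\lambda_\Om l.
\end{gathered}
\end{equation}

The difficulty of the theorem is that $\epsilon_\varphi$ must not depend on an upper bound for the curvature of $\p\Om$. This rules out the usual perturbation of the Jenkins-Serrin solution. The proof in \cite{DJX} controls the slope and the 2-dilation along the flow by two separate maximum principles, and estimates the small components with Huisken's monotonicity formula. It also needs the curvature and $C^{1,\gamma}$ estimates of the companion paper \cite{DJX2}, which rest on a blow-up argument, Allard's theorem and a rigidity theorem for self-shrinkers.

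We replace all of these by one observation, Lemma \ref{key}. Let $V=\sqrt{\det g}$ be the slope of a minimal graph with small 2-dilation. Then for \emph{every} harmonic function $h$ on the graph,
\[
\operatorname{div}\big(V^{-2}\,\nabla(V^2|\nabla h|^2)\big)\ge0 .
\]
Applied to the components of $u$, this reduces the gradient bound for each component to the boundary, so small components stay small. Applied to $u$ minus a linear map, it gives a modulus of continuity for $Du$ through the weak Harnack inequality. What remains is a barrier argument and Schauder's fixed point theorem. We use no existence or regularity theorem for minimal submanifolds, not even that of \cite{JS}.

Several ingredients have well-known sources. Combining Bochner's formula with stability goes back to Schoen-Yau \cite{SY}. Dividing by a positive supersolution to obtain a weighted subsolution is a device from vanishing theorems, see Pigola-Rigoli-Setti \cite{PRS}, and see \cite{CCMMR} for related gradient estimates. The formula for $\Delta V^{-1}$ is that of Fischer-Colbrie \cite{FC} and Wang \cite{W1}, and its use under a bound on the 2-dilation is due to Wang. Our barriers are those of Jenkins-Serrin and \cite{DJX}, and the idea of absorbing their error by $\lambda_\Om$ comes from \cite{DJX}. Summing weak Harnack inequalities over a family of subsolutions is familiar from \cite[\S13.3, \S17.4]{GT}, and telescoping them is familiar from harmonic maps \cite{GH,JXY}. A parabolic form of Krylov's boundary estimate is used in \cite{DJX2}, whose introduction also describes earlier elliptic $C^{1,\gamma}$ estimates of Thorpe and Ding-Xin.

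Section 2 collects the linear theory. Section 3 contains the boundary gradient estimates, and section 4 the interior estimates and the proof of Theorem \ref{main}. Two pointwise inequalities are verified in the appendix.

\section{Preliminaries}

Replacing $u(x)$ by $l^{-1}u(lx)$, we assume from now on that $l=1$. Then $d\le1$, and $|\Om|\le1$ because $\Om$ lies in a unit cube. We extend $d$ to $\R^n$ as the signed distance, negative outside $\bOm$. It is 1-Lipschitz on $\R^n$ and $C^2$ near $\p\Om$ (see \cite[\S14.6]{GT}, \cite{KP}). On $\p\Om$, the vector $Dd$ is a unit null vector of $D^2d$, and mean convexity says that $\operatorname{tr}D^2d\le0$.

We use three standard linear theorems. In each, $(a^{ij})$ is a symmetric measurable matrix with eigenvalues in $[c_0,1/c_0]$ for some $c_0>0$.

\smallskip
\noindent(A) \emph{Weak Harnack inequality} \cite[Theorem 8.18]{GT}. If $F$ is Lipschitz and $\p_i(a^{ij}F_j)\ge0$ weakly in a ball $B_r$, then, with $C=C(n,c_0)\ge1$,
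\[
\frac1{|B_{r/2}|}\int_{B_{r/2}}\Big(\sup_{B_r}F-F\Big)\le C\Big(\sup_{B_r}F-\sup_{B_{r/4}}F\Big).
\]

\noindent(B) \emph{Krylov's boundary estimate} \cite[Theorem 9.31]{GT}. Let $B_r^+=B_r(0)\cap\{x_n>0\}$. If $z\in C^2(B_1^+)\cap C^1(\overline{B_1^+})$ vanishes on $\{x_n=0\}$, then
\[
\osc_{B_r^+}\frac z{x_n}\le Cr^\beta\big(\sup|Dz|+\sup|a^{ij}z_{ij}|\big)\qquad(0<r\le1),
\]
where $C$ and $\beta\in(0,1)$ depend only on $n$ and $c_0$.

\smallskip
\noindent(C) \emph{$W^{2,p}$ theory} \cite[Theorems 9.1, 9.13, 9.15, 9.19]{GT}. Let $a^{ij}\in C^0(\bOm)$, $\chi\in C^2(\bOm)$ and $n<p<\infty$. There is a unique $z\in W^{2,p}(\Om)$ with $a^{ij}z_{ij}=0$ in $\Om$ and $z=\chi$ on $\p\Om$. It satisfies $\|z\|_{W^{2,p}}\le C\|\chi\|_{C^2}$, where $C$ depends only on $n,p,c_0,\Om$ and a modulus of continuity of $(a^{ij})$. If $a^{ij}\in C^{k,\gamma}_{\rm loc}(\Om)$ with $k\ge0$ and $0<\gamma<1$, then $z\in C^{k+2,\gamma}_{\rm loc}(\Om)$.

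\smallskip
Fix the constants \eqref{const} and a map $\psi$ satisfying \eqref{small}. We split maps into $\R^m$ as $u=(v,w)$, with $v=(u^1,\dots,u^{m-1})$ and $w=u^m$. Let $\cS$ be the set of solutions $u\in C^\infty(\Om)\cap W^{2,3n}(\Om)\subset C^1(\bOm)$ of \eqref{MSS} such that $u=t(\psi,\varphi)$ on $\p\Om$ for some $t\in[0,1]$, and
\begin{equation}\label{class}
|Dw|\le L,\qquad |Dv|\le\delta:=\frac1{2n^2L}\qquad\text{on }\bOm.
\end{equation}
Our goal is to show that these inequalities are strict for every $u\in\cS$, and that $\cS$ is bounded in $W^{2,3n}(\Om)$.

Let $u\in\cS$. We identify its graph $M$ with $(\Om,g)$, and put $V=\sqrt{\det g}$. By \eqref{MSS}, $M$ is minimal, so the functions $x_i$ and $u^\alpha$ are harmonic on $M$; that is, they solve $\p_i(Vg^{ij}h_j)=0$. Write $g=\sigma+Dw\otimes Dw$ with $\sigma=I+Dv^TDv$, and set $s=\sigma^{-1}Dw\cdot Dw\le|Dw|^2$. Then
\begin{equation}\label{alg}
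1\le\det\sigma\le e^{\delta^2}\le2,\qquad V^2=(1+s)\det\sigma\le4L^2,\qquad g^{-1}Dw=\frac{\sigma^{-1}Dw}{1+s}.
\end{equation}
For a scalar or vector-valued $h\in C^1(\bOm)$ define
\[
F_h=V^2|\nabla h|^2=V^2g^{ij}\,h_i\cdot h_j .
\]
Since $I\le g\le V^2I$, we obtain from \eqref{alg}
\begin{equation}\label{F}
|Dh|^2\le F_h\le4L^2|Dh|^2,\qquad F_w=s\det\sigma\le2|Dw|^2 .
\end{equation}
It will matter that the last constant does not involve $L$.

\smallskip
{\bf Notational conventions:} $D$ and subscripts on functions denote Euclidean derivatives, while $\nabla$, $\Delta$, $\operatorname{div}_M$ and $\Ric$ refer to $M$. First derivatives carry the Euclidean (Hilbert-Schmidt) norm, and $|D^2\chi|$ is the operator norm. We sum over repeated upper and lower coordinate indices, and write $g^{-1}(\xi,\xi)=g^{ij}\xi_i\xi_j$.

\section{Boundary gradient estimates for the minimal surface system}

Throughout this section $u=(v,w)\in\cS$ has boundary values $t(\psi,\varphi)$. The barrier for $w$ needs a height bound. On a non-convex domain the oscillation of $\varphi$ is not controlled by $l\sup|D\varphi|$, so we estimate $w-t\varphi$ directly by Stampacchia's level set method.

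\begin{lemma}\label{height}
We have $|w-t\varphi|\le6nK$ on $\Om$.
\end{lemma}

\begin{proof}
The vector field $Y=Vg^{-1}Dw$ has zero Euclidean divergence. By \eqref{alg},
\[
|Y|\le\sqrt2,\qquad Y\cdot Dw=V-\frac{\det\sigma}V\ge|Dw|-\sqrt2 .
\]
Hence $z=w-t\varphi$ satisfies $Y\cdot Dz\ge|Dz|-K-\sqrt2-\sqrt2K\ge|Dz|-4K$. For $k>0$ let $E_k=\{z>k\}$. As $(z-k)^+$ has compact support in $\Om$, we have $\int_{E_k}Y\cdot Dz=0$. The H\"older and Sobolev inequalities now give
\[
J(k):=\frac1{4K}\int_\Om(z-k)^+\le\frac{|E_k|^{1/n}}{4K}\int_{E_k}|Dz|\le|E_k|^{\frac{n+1}n}\le1 .
\]
Since $J'(k)=-|E_k|/(4K)$ a.e., it follows that $\big(J^{1/(n+1)}\big)'\le-1/(4(n+1)K)$ a.e.\ on $(0,\sup z)$. Thus $\sup z\le4(n+1)K\le6nK$. The same argument applies to $-w$ and $-\varphi$.
\end{proof}

The next lemma serves for both barriers. It needs no regularity of $d$ away from $\p\Om$.

\begin{lemma}\label{touch}
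Let $h$ be a component of $u$, and let $\chi\in C^2(\bOm)$ equal $h$ on $\p\Om$. Let $\eta\in C^2([0,\infty))$ satisfy $\eta(0)=0$ and $\eta'>0$. Then either $|Dh|\le|D\chi|+\eta'(0)$ on $\p\Om$, or there are a point $x_0\in\Om$ and orthogonal unit vectors $\nu,\tau$ such that, at $x_0$,
\begin{gather}
\eta<|h-\chi|,\qquad Dh=D\chi+\eta'\nu,\label{t1}\\
-\eta''\,g^{-1}(\nu,\nu)\le n|D^2\chi|+n\lambda_\Om\,\eta'\big(1-g^{-1}(\tau,\tau)\big).\label{t2}
\end{gather}
Here $\eta,\eta',\eta''$ are evaluated at $d(x_0)$.
\end{lemma}

\begin{proof}
If $|h-\chi|\le\eta(d)$ on $\Om$, the first alternative holds. Otherwise, since \eqref{t1} and \eqref{t2} are unchanged when $h,\chi,\nu$ all change sign, we may assume that $h-\chi-\eta(d)$ has a positive maximum at some $x_0\in\Om$. Let $y\in\p\Om$ be a point nearest to $x_0$, and put
\[
\rho(x)=d(x_0)+d(x-x_0+y).
\]
This function is $C^2$ near $x_0$. As $d$ is 1-Lipschitz, $\rho\ge d$, with equality at $x_0$. So $h-\chi-\eta(\rho)$ has a local maximum at $x_0$. With $\nu=Dd(y)$ this gives \eqref{t1} and
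\[
0=g^{ij}h_{ij}\le n|D^2\chi|+\eta'g^{ij}d_{ij}(y)+\eta''g^{-1}(\nu,\nu).
\]
Let $\tau_1,\dots,\tau_{n-1}\perp\nu$ be orthonormal eigenvectors of $D^2d(y)$. Their eigenvalues satisfy $\lambda_a\le\lambda_\Om$ and $\sum_a\lambda_a\le0$. Number them so that $c_1$ is the least of the numbers $c_a=g^{-1}(\tau_a,\tau_a)\in(0,1]$. Then
\[
g^{ij}d_{ij}(y)=\sum_a\lambda_ac_a\le\sum_a\lambda_a(c_a-c_1)\le n\lambda_\Om(1-c_1),
\]
which proves \eqref{t2} with $\tau=\tau_1$.
\end{proof}

\begin{theorem}\label{bdry}
On $\p\Om$ we have $|Dv|\le\delta/(4L)$ and $|Dw|\le L/2$.
\end{theorem}

\begin{proof}
Put $\theta=4n\Lambda L^2$, so that $\epsilon_\varphi=e^{-2\theta}$. Apply Lemma \ref{touch} with $h=v^\alpha$, $\chi=t\psi^\alpha$ and $\eta'(r)=ae^{\theta(1-r)}$, where $a>\sup|D^2\psi^\alpha|$. Since $g\le4L^2I$ and $\eta'\ge a$ on $[0,1]$,
\[
-\eta''g^{-1}(\nu,\nu)\ge n(1+\lambda_\Om)\eta'>n|D^2\chi|+n\lambda_\Om\eta' .
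\]
So \eqref{t2} is impossible, and the first alternative holds. Let $a$ decrease to $\sup|D^2\psi^\alpha|$ and sum over $\alpha$. By \eqref{small}, on $\p\Om$,
\[
|Dv|\le e^\theta\epsilon_\varphi=e^{-\theta}\le\frac2{\theta^2}\le\frac1{8n^2L^2}=\frac\delta{4L}.
\]

Next put $\kappa=10nK\Lambda$, and apply Lemma \ref{touch} with $h=w$, $\chi=t\varphi$ and
\[
\eta(r)=\frac1\kappa\log\Big(1+\frac{\kappa L}3r\Big),\qquad\text{so that}\qquad
\eta'=\frac L3e^{-\kappa\eta},\quad\eta''=-\kappa(\eta')^2 .
\]
Suppose that the second alternative holds. At $x_0$ we have $\eta<6nK$ by Lemma \ref{height}, so the choice of $L$ gives $2K\le\eta'\le L$. Then \eqref{t1} yields
\[
\tfrac12\eta'\le|Dw|\le\tfrac32\eta',\qquad|Dw\cdot\tau|\le K .
\]
In particular $g\le(2+|Dw|^2)I\le3(\eta')^2I$, and the left side of \eqref{t2} is at least $\kappa/3$. For the right side, invert the inequality $g\le(1+\delta^2)(I+Dw\otimes Dw)$ to get
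\[
g^{-1}(\tau,\tau)\ge\frac1{1+\delta^2}\Big(1-\frac{(Dw\cdot\tau)^2}{1+|Dw|^2}\Big)\ge1-\delta^2-\frac{4K^2}{(\eta')^2}.
\]
Thus $\eta'(1-g^{-1}(\tau,\tau))\le L\delta^2+2K\le3K$. Now \eqref{t2} gives $\kappa/3\le nK+3nK\lambda_\Om\le3nK\Lambda$, contrary to the choice of $\kappa$. Therefore $|Dw|\le K+L/3\le L/2$ on $\p\Om$.
\end{proof}

\section{The Dirichlet problem on mean convex domains}

All our interior estimates come from the following lemma.

\begin{lemma}\label{key}
Let $u\in\cS$, and let $h$ be a scalar or vector-valued harmonic function on its graph $M$. Then
\begin{equation}\label{sub}
\p_i\big(V^{-1}g^{ij}\,\p_jF_h\big)\ge0\qquad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_n\ge0$ be the singular values of $Du$. Clearly $\mu_1\le2L$. Since $|Du\,\xi|\le\delta|\xi|$ for $\xi\perp Dw$, the min-max principle gives $\mu_2\le\delta$. So the 2-dilation $\mu_1\mu_2$ is at most $1/n^2$. Let $\omega=1/V$, and let $A$ be the second fundamental form of $M$. By Lemma \ref{point} in the appendix,
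\[
\Ric\ge-\frac{n-1}n|A|^2g\ge\frac{\Delta\omega}\omega\,g .
\]
By summing over components we may assume that $h$ is scalar. We have $\omega^2\nabla F_h=\nabla|\nabla h|^2-2|\nabla h|^2\nabla\omega/\omega$. Taking the divergence and using Bochner's formula $\frac12\Delta|\nabla h|^2=|\nabla^2h|^2+\Ric(\nabla h,\nabla h)$, we find
\[
\frac12\operatorname{div}_M(\omega^2\nabla F_h)
=\Big|\nabla^2h-\frac{\nabla\omega}\omega\otimes\nabla h\Big|^2+\Ric(\nabla h,\nabla h)-\frac{\Delta\omega}\omega|\nabla h|^2\ge0 .
\]
Written in coordinates, this is \eqref{sub}.
\end{proof}

By the maximum principle, $F_v$ and $F_w$ take their maxima on $\p\Om$. Hence \eqref{F} and Theorem \ref{bdry} improve \eqref{class} to
\begin{equation}\label{strict}
|Dv|\le\frac\delta2,\qquad|Dw|\le\frac L{\sqrt2}\qquad\text{on }\bOm,\quad\text{for all }u\in\cS.
\end{equation}

No further smallness of $\psi$ will be needed. The constants in the next lemma may therefore depend on $m$ and on the full geometry of $\Om$ without affecting $\epsilon_\varphi$.

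\begin{lemma}\label{equi}
The family $\{Du:u\in\cS\}$ is uniformly equicontinuous on $\bOm$. Consequently $\cS$ is bounded in $W^{2,3n}(\Om)$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and (C). Since $\bOm$ is compact, it suffices to prove equicontinuity at each $x_0\in\bOm$. Below, $B_r=B_r(x_0)$, and all constants are independent of $u\in\cS$.

Let $\cP$ be the set of $m\times n$ matrices $P$ with $|P|\le3L$. For $P\in\cP$ the map $u-Px$ is harmonic on $M$. So $F^P:=F_{u-Px}$ satisfies \eqref{sub}, whose coefficient matrix has eigenvalues in $[(2L)^{-3},1]$. By \eqref{F},
\begin{equation}\label{FP}
|Du-P|^2\le F^P\le4L^2|Du-P|^2\le C .
\end{equation}

\emph{Case 1: $x_0\in\Om$.} For $r\le R:=d(x_0)/2$, let $q(r)\le4L$ be the diameter of $Du(B_r)$, and put
\[
S(r)=\int_\cP\sup_{B_r}F^P\,dP\in[0,C].
\]
By \eqref{FP}, $\sup_{B_r}F^P\ge q(r)^2/4$ for every $P$. On the other hand, for $x\in B_r$ the matrices $P$ with $|P-Du(x)|\le q(r)/(8L)$ lie in $\cP$ and satisfy $F^P(x)\le q(r)^2/16$. Hence, for some $c>0$,
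\[
\int_\cP\Big(\sup_{B_r}F^P-F^P(x)\Big)dP\ge c\,q(r)^{mn+2}\qquad\text{for all }x\in B_r .
\]
Average over $x\in B_{r/2}$ and apply (A) to each $F^P$. This gives
\[
q(r)^{mn+2}\le C\big(S(r)-S(r/4)\big).
\]
We add these inequalities for $r=R,R/4,\dots,4^{-k}R$. As $q$ is nondecreasing, we obtain $q(4^{-k}R)^{mn+2}\le C/(k+1)$, which proves equicontinuity at $x_0$.

\emph{Case 2: $x_0\in\p\Om$.} Flatten $\p\Om$ near $x_0$ by a $C^2$ diffeomorphism. Each component of $u-t(\psi,\varphi)$ becomes a function $z$ on $B_1^+$ that vanishes on $\{x_n=0\}$. By \eqref{MSS} and \eqref{class}, $|Dz|+|a^{ij}z_{ij}|\le C$ for a uniformly elliptic matrix $(a^{ij})$. Letting $x_n\to0$ in (B) and transforming back, we get
\[
|Du(x)-Du(x_0)|\le C|x-x_0|^\beta\qquad\text{for }x\in\p\Om\text{ near }x_0 .
\]
Take $P=Du(x_0)$ and any $\zeta>0$. By \eqref{FP} there is $R>0$, independent of $u$, such that $F^P<\zeta$ on $\p\Om\cap\overline{B_R}$. We may also require $|B_r\setminus\Om|\ge\frac14|B_r|$ for all $r\le R$. Set
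\[
G=(F^P-\zeta)^+\quad\text{in }B_R\cap\Om,\qquad G=0\quad\text{in }B_R\setminus\Om .
\]
Then $G$ vanishes near $\p\Om\cap\overline{B_R}$. It is therefore a Lipschitz weak subsolution of \eqref{sub} in all of $B_R$, once the coefficients are extended by $\delta_{ij}$ outside $\Om$. For $r\le R$, $G$ vanishes on at least a quarter of $B_{r/2}$, so (A) gives
\[
\sup_{B_{r/4}}G\le\Big(1-\frac1{4C}\Big)\sup_{B_r}G .
\]
By iteration there is $r>0$, independent of $u$, with $G\le\zeta$ on $B_r$. Then $|Du-Du(x_0)|^2\le F^P\le2\zeta$ on $B_r\cap\bOm$.
\end{proof}

We conclude with Schauder's fixed point theorem, using Schaefer's radial retraction as in \cite[\S11.2]{GT}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=C^{1,1/2}(\bOm,\R^m)$, into which $W^{2,3n}(\Om,\R^m)$ embeds compactly. For $u\in X$, form $g$ from $u$ as in \eqref{MSS}, and let $Tu$ be the solution given by (C) of the uncoupled linear problems
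\[
g^{ij}(Tu)_{ij}=0\quad\text{in }\Om,\qquad Tu=(\psi,\varphi)\quad\text{on }\p\Om .
\]
By (C), $Tu\in W^{2,p}(\Om)$ for all $p<\infty$, and $T$ maps bounded subsets of $X$ to bounded subsets of $W^{2,3n}$, which are precompact in $X$. If $u_k\to u$ in $X$, then every weak limit point of $Tu_k$ in $W^{2,3n}$ solves the problem defining $Tu$, and so equals $Tu$. Thus $T:X\to X$ is continuous and compact.

By Lemma \ref{equi} there is $C_0>0$ with $\|u\|_X<C_0$ for all $u\in\cS$. Define an equivalent norm on $X$ by
\[
N(u)=\max\Big\{\frac{\sup|Dv|}\delta,\ \frac{\sup|Dw|}L,\ \frac{\|u\|_X}{C_0}\Big\}.
\]
By \eqref{strict}, $N<1$ on $\cS$. The map $u\mapsto Tu/\max\{1,N(Tu)\}$ is a continuous map of the closed convex set $\{N\le1\}$ into itself, with precompact image. By Schauder's theorem \cite[Corollary 11.2]{GT} it has a fixed point $u$. So $u=t\,Tu$ for some $t\in(0,1]$, and either $t=1$ or $N(u)=1$.

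This $u$ solves \eqref{MSS} with boundary values $t(\psi,\varphi)$. It is smooth in $\Om$ by repeated use of the last statement in (C), and it satisfies \eqref{class} because $N(u)\le1$. Hence $u\in\cS$, so $N(u)<1$ and $t=1$. Finally, $u=Tu$ lies in $W^{2,p}(\Om)$ for all $p<\infty$, and therefore in $C^{1,\gamma}(\bOm)$ for all $\gamma\in(0,1)$.
\end{proof}

\section{Appendix. Calculations on a minimal graph}

The first inequality below is due to Leung \cite{Le}. The second follows from the formula of \cite{FC,W1}, which expresses the Ruh-Vilms theorem \cite{RV}. We include both proofs.

\begin{lemma}\label{point}
Let $M$ be the graph of a smooth solution $u$ of \eqref{MSS}, with second fundamental form $A$, and let $\omega=(\det g)^{-1/2}$. Suppose that the singular values of $Du$ satisfy $\mu_i\mu_j\le1/n^2$ for $i\ne j$. Then
\[
\Ric\ge-\frac{n-1}n|A|^2g,\qquad\Delta\omega\le-\frac{n-1}n|A|^2\omega .
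\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an oriented orthonormal tangent frame with $\nabla e_i=0$ at the point considered, and put $A_{ij}=A(e_i,e_j)$. Minimality gives $|A_{11}|^2\le(n-1)\sum_{j\ge2}|A_{jj}|^2$. With the Gauss equation,
\[
|A|^2\ge\frac n{n-1}|A_{11}|^2+2\sum_{j\ge2}|A_{1j}|^2\ge\frac n{n-1}\sum_j|A_{1j}|^2=-\frac n{n-1}\Ric(e_1,e_1).
\]
As $e_1$ is arbitrary, this is the first inequality.

The $n$-vector $\xi=e_1\wedge\dots\wedge e_n$ has derivative $D_{e_k}\xi=\sum_ie_1\wedge\dots\wedge A_{ki}\wedge\dots\wedge e_n$, with $A_{ki}$ in the $i$-th place. The normal part of $\sum_kD_{e_k}A_{ki}$ vanishes by the Codazzi equation and minimality, and its $e_i$-component is $-\sum_k|A_{ki}|^2$. Hence
\begin{equation}\label{xi}
\Delta\xi=-|A|^2\xi+2\sum_k\sum_{i<j}e_1\wedge\dots\wedge A_{ki}\wedge\dots\wedge A_{kj}\wedge\dots\wedge e_n .
\end{equation}
Let $\pi$ be the projection onto $\R^n$, so that $\omega=\det(\pi e_1,\dots,\pi e_n)$ is the value of $dx_1\wedge\dots\wedge dx_n$ on $\xi$. At the point considered, take a singular value decomposition $Du\,a_i=\mu_ib_i$, and choose
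\[
e_i=\frac{(a_i,\mu_ib_i)}{\sqrt{1+\mu_i^2}},\qquad\text{and}\qquad
\mathbf n_i=\frac{(\mu_ia_i,-b_i)}{\sqrt{1+\mu_i^2}}\quad\text{when }\mu_i>0 .
\]
The $\mathbf n_i$ are orthonormal normal vectors with $\pi\mathbf n_i=\mu_i\pi e_i$, and $\pi$ annihilates the normal vectors orthogonal to them. Put $A^j_{ki}=A_{ki}\cdot\mathbf n_j$ if $\mu_j>0$, and $A^j_{ki}=0$ otherwise. Then $\pi A_{ki}=\sum_j\mu_jA^j_{ki}\,\pi e_j$, and \eqref{xi} gives
\begin{align*}
\frac{\Delta\omega}\omega+|A|^2
&=\sum_k\sum_{i\ne j}\mu_i\mu_j\big(A^i_{ki}A^j_{kj}-A^j_{ki}A^i_{kj}\big)\\
&\le\frac1{n^2}\sum_k\Big((n-1)\sum_i(A^i_{ki})^2+\sum_{i\ne j}(A^j_{ki})^2\Big)\le\frac1n|A|^2 .
\end{align*}
This is the second inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCMMR} X. Cabr\'e, G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \emph{Gradient estimates for the Green kernel under spectral Ricci bounds, and the stable Bernstein theorem in $\R^4$}, arXiv:2604.14393.

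\bibitem{DJX} Q. Ding, J. Jost and Y. L. Xin, \emph{Existence and non-existence of minimal graphs}, J. Math. Pures Appl. \textbf{179} (2023), 391--424; arXiv:1701.01674.

\bibitem{DJX2} Q. Ding, J. Jost and Y. L. Xin, \emph{Boundary regularity for mean curvature flows of higher codimension}, arXiv:1706.01412.

\bibitem{FC} D. Fischer-Colbrie, \emph{Some rigidity theorems for minimal submanifolds of the sphere}, Acta Math. \textbf{145} (1980), 29--46.

\bibitem{GH} M. Giaquinta and S. Hildebrandt, \emph{A priori estimates for harmonic mappings}, J. Reine Angew. Math. \textbf{336} (1982), 124--164.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{JS} H. Jenkins and J. Serrin, \emph{The Dirichlet problem for the minimal surface equation in higher dimensions}, J. Reine Angew. Math. \textbf{229} (1968), 170--187.

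\bibitem{JXY} J. Jost, Y. L. Xin and L. Yang, \emph{The Gauss image of entire graphs of higher codimension and Bernstein type theorems}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 711--737.

\bibitem{KP} S. G. Krantz and H. R. Parks, \emph{Distance to $C^k$ hypersurfaces}, J. Differential Equations \textbf{40} (1981), 116--120.

\bibitem{LO} H. B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem{Le} P.-F. Leung, \emph{An estimate on the Ricci curvature of a submanifold and some applications}, Proc. Amer. Math. Soc. \textbf{114} (1992), 1051--1061.

\bibitem{LZ} C. Li and H. Zhou, \emph{The Dirichlet problem for the minimal surface system on smooth domains}, arXiv:2506.23245.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Vanishing theorems on Riemannian manifolds, and geometric applications}, J. Funct. Anal. \textbf{229} (2005), 424--461.

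\bibitem{RV} E. A. Ruh and J. Vilms, \emph{The tension field of the Gauss map}, Trans. Amer. Math. Soc. \textbf{149} (1970), 569--573.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature}, Comment. Math. Helv. \textbf{51} (1976), 333--341.

\bibitem{W1} M.-T. Wang, \emph{On graphic Bernstein type results in higher codimension}, Trans. Amer. Math. Soc. \textbf{355} (2003), 265--271.

\bibitem{W2} M.-T. Wang, \emph{The Dirichlet problem for the minimal surface system in arbitrary dimensions and codimensions}, Comm. Pure Appl. Math. \textbf{57} (2004), 267--281.

\end{thebibliography}

\end{document}
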